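\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Characterizing singular solutions]{Characterizing the singular solutions of quasilinear indefinite problems with sublinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive bounded variation solutions of
\[
-\big(u'/\sqrt{1+(u')^2}\,\big)'=\lambda a(x)f(u),\quad 0<x<1,\qquad u'(0)=u'(1)=0,
\]
where $a$ changes sign finitely many times. For every positive continuous $f$ with $f(0)=0$ and sublinear potential, singular solutions exist if and only if $|\int_x^z|a||^{-1/2}$ is integrable for some node $z$ of $a$. When this holds at all nodes and $\int_0^1a<0$, a gradient estimate independent of $\lambda$ shows that all large solutions jump, for a class of functions $f$ that includes every power behavior at zero and at infinity. Singularities then form along a component of solutions. This proves a conjecture of L\'opez-G\'omez and Omari and solves two problems they left open. Counterexamples delimit the assumptions.
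\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper deals with the formation of singularities in the quasilinear Neumann problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\left(\dfrac{u'}{\sqrt{1+(u')^2}}\right)'=\lambda a(x)f(u),&\quad 0<x<1,\\[2ex]
u'(0)=u'(1)=0.&
\end{array}\right.
\end{equation}
We always suppose that $\lambda>0$, that $a\in L^1(0,1)$, and that $f\in\mathcal C(\R)$ vanishes in $(-\infty,0]$ and is positive in $(0,\infty)$. Its potential is $F(u)=\int_0^uf$. We write $\Phi(v)=v/\sqrt{1+v^2}$, $\psi=\Phi^{-1}$, $\|u\|=\|u\|_{L^\infty(0,1)}$ and $\|a\|_1=\|a\|_{L^1(0,1)}$.

For $u\in BV(0,1)$, let $Du=u'dx+D^su$ be the Lebesgue decomposition of its derivative. As in \cite{Anz,LOR,LGO}, a \emph{solution} of \eqref{P} is a function $u\in BV(0,1)$ such that
\begin{equation}\label{weak}
\int_0^1\Phi(u')\phi'\,dx+\int_0^1\frac{D^su}{|D^su|}\,D^s\phi=\lambda\int_0^1af(u)\phi\,dx
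\end{equation}
for all $\phi\in BV(0,1)$ with $|D^s\phi|\ll|D^su|$. All our solutions are \emph{positive}: $u\ge0$ and $u\not\equiv0$. A solution is \emph{regular} if it belongs to $W^{2,1}(0,1)$ and solves \eqref{P} in the pointwise sense, and \emph{singular} otherwise.

For $x,y\in[0,1]$, set
\[
B_y(x)=\Big|\int_x^y|a(t)|\,dt\Big|.
\]
We call $z\in(0,1)$ a \emph{rough node} if, for some $\delta>0$, $a\geq0$ a.e.\ in one of the intervals $(z-\delta,z)$, $(z,z+\delta)$, $a\le0$ a.e.\ in the other one, and
\[
B_z^{-1/2}\in L^1(0,1),
\]
where $0^{-1/2}=\infty$. For instance, a change of sign with $|a(x)|\asymp|x-z|^\gamma$, $\gamma>-1$, is rough exactly when $\gamma<1$. The following assumptions on the weight will be used.
\begin{itemize}\it
\item[$(a_1)$] There are points $0=z_0<z_1<\dots<z_m<z_{m+1}=1$, $m\ge1$, such that, in the intervals $I_k=(z_k,z_{k+1})$, alternately $a\ge0$ and $a\le0$ a.e., and $a\not\equiv0$ in each of them.
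\item[$(a_2)$] $(a_1)$ holds and $\int_0^1a<0$.
\item[$(a_3)$] $(a_2)$ holds and $z_1,\dots,z_m$ are all rough nodes.
\item[$(a_4)$] $(a_2)$ holds and $\sup_{y\in[0,1]}\int_0^1B_y^{-1/2}dx<\infty$.
\end{itemize}
We call $z_1,\dots,z_m$ the \emph{nodes}, and we say that $I_k$ is positive, or negative, according to the sign of $a$ in it. On $f$, we shall impose one or more of the next conditions.
\begin{itemize}\it
\item[$(f_1)$] $\lim_{u\to\infty}F(u)/u=0$.
\item[$(f_2)$] There is $K\ge1$ such that $\min\{f(r),f(s)\}\le Kf(t)$ whenever $0\le r\le t\le s$.
\item[$(f_3)$] $\lim_{t\to\infty}\max_{[t,t+1]}f/f(t)=1$.
\end{itemize}
Condition $(f_2)$ holds if $f$ lies between two positive multiples of a nondecreasing function, or of a function that first increases and then decreases. Condition $(f_3)$ excludes exponential growth but allows any decay. Both hold if, for some $p,h>0$ and $q\in\R$,
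\begin{equation}\label{power}
\lim_{u\to0^+}\frac{f(u)}{u^p}=1,\qquad\lim_{u\to\infty}\frac{f(u)}{u^{-q}}=h.
\end{equation}
If $q>0$, then $(f_1)$ holds too.

The role of rough nodes was discovered by L\'opez-G\'omez and Omari, for bounded weights that have negative mean and change sign once. They showed that roughness characterizes the occurrence of singularities for certain nondecreasing $f$ with superlinear \cite{LGOa}, or asymptotically linear \cite{LGOb}, potentials. In \cite[Thms.~7.1 and 7.2]{LGO} they proved that it is necessary for every $f$; see \cite{LGOc} for related regularity criteria. Our references to \cite{LGO} follow its arXiv version.

For sublinear potentials, that is, for \eqref{power} with $q\in(0,1)$ in the setting of \cite{LGO}, sufficiency was only obtained in part. By \cite[Thm.~7.3]{LGO}, singular solutions exist for some specially built $f$. By \cite[Thm.~7.4]{LGO}, the solutions separated away from zero are singular for large $\lambda$ if $a$ jumps at its node, under further conditions on $a$ and on the monotonicity of $f$. Three questions were left there:
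\begin{enumerate}
\item[(Q1)] to prove the conjecture, stated after \cite[Thm.~7.4]{LGO}, that a rough node can replace the jump of $a$;
\item[(Q2)] to characterize the existence of singular solutions (last remark of \cite{LGO});
\item[(Q3)] to show that, for a rough node, the small regular solutions develop singularities along the solution components (end of \cite[Sect.~1]{LGO}).
\end{enumerate}
We are not aware of any later answer. We answer all three, for any finite number of nodes and for wider classes of nonlinearities.

Section \ref{s2} collects some properties of the flux of a solution. Section \ref{s3} solves (Q2). By Theorem \ref{thA}, under $(a_1)$ and $(f_1)$ alone,
\[
\text{\eqref{P} has a singular solution for some $\lambda$}\iff\text{$a$ has a rough node.}
\]
No monotonicity, smoothness or power behavior of $f$ is required. The implication $\Leftarrow$ holds for every $a\in L^1(0,1)$, and provides solutions with large jumps for all large $\lambda$.

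Section \ref{s4} solves (Q1). Under $(a_1)$ and $(f_2)$, every solution satisfies, for every $\lambda$,
\[
|u'(x)|^2\le\frac{K\|a\|_1}{2\min_{1\le k\le m}B_{z_k}(x)} .
\]
From this estimate, Theorem \ref{thB} deduces that all large solutions have large jumps under $(a_3)$, $(f_2)$ and $(f_3)$. Under $(a_4)$, condition $(f_3)$ suffices.

Section \ref{s5} solves (Q3). Under $(a_2)$, and for every $f$, Theorem \ref{thC} gives a component of solutions, in the norm topology of $\R\times BV(0,1)$, on which $\|u\|$ takes all positive values. The global bifurcation theorem of \cite{LGO19}, as used in \cite[Thm.~3.4]{LGO}, needs $f\in\mathcal C^1$, $p=1$ and one node, and gives connectedness for the weaker strict topology. Under $(a_3)$ and \eqref{power}, our component contains regular solutions, continuous solutions with a vertical tangent, and solutions with jumps.

Section \ref{s6} considers one rough node $z$. Under \eqref{power} with $q>0$, the jump of the solutions separated away from zero is asymptotic to $(\lambda h\int_0^za)^{1/q}$. There is exactly one such solution for large $\lambda$ if $f$ is strictly monotone near zero and near infinity.

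Section \ref{s7} shows that the assumptions cannot simply be removed. In particular, with infinitely many changes of sign, no condition on $a$ alone characterizes the existence of singular solutions, and (Q1) has a negative answer for general sublinear potentials. When only some of the nodes are rough, we do not determine whether large regular solutions coexist with the singular ones.

\section{The flux of a solution}\label{s2}

\noindent Given $\lambda>0$ and a nonnegative $u\in BV(0,1)$, we define the \emph{flux}
\[
w(x)=\lambda\int_0^xa(t)f(u(t))\,dt .
\]
The first two lemmas are essentially known; see \cite[Sect.~3]{LGO19} and \cite[Thm.~7.1]{LGO}. We prove them in the form needed here.

\begin{lemma}\label{flux}
The identity \eqref{weak} holds if and only if $w(1)=0$, $w=-\Phi(u')$ a.e., and $w=-D^su/|D^su|$ holds $|D^su|$-a.e.
\end{lemma}

\begin{proof}
Set $\sigma=D^su/|D^su|$. After an integration by parts, \eqref{weak} reads
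\[
\int_0^1(\Phi(u')+w)\phi'\,dx+\int_0^1(\sigma+w)\,D^s\phi=w(1)\phi(1^-).
\]
So the conditions are sufficient. For their necessity, take first $\phi=1$, then any $\phi\in W^{1,1}(0,1)$, and finally $\phi$ with $D\phi=(\sigma+w)|D^su|$.
\end{proof}

Hence every solution satisfies $|w|\le1$ and
\begin{equation}\label{int}
(1-w^2)^{-1/2}=\sqrt{1+(u')^2}\in L^1(0,1).
\end{equation}
Where $|w|<1$, the function $u$ is of class $\mathcal C^1$ and $u'=-\psi(w)$. Thus, $u$ is regular if and only if $|w|<1$ in $[0,1]$. Moreover, $u$ strictly decreases in any interval where $w>0$, and strictly increases in any interval where $w<0$. As $w(0)=w(1)=0$, it follows that $u$ attains its supremum at a zero of $w$.

\begin{lemma}\label{local}
Let $u$ be a solution. In any open interval where $a\ge0$ (respectively, $a\le0$) a.e., one has $|w|<1$, and $u$ is $\mathcal C^1$ and concave (respectively, convex). If $z$ is the common endpoint of two adjacent such intervals and $|w(z)|=1$, then $z$ is a rough node, and $w(z)(z-x)a(x)\geq0$ a.e.\ near $z$.
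\end{lemma}

\begin{proof}
In such an interval $w$ is monotone. If $|w|=1$ at an interior point, then $|w|\equiv1$ on one side of it, against \eqref{int}. The first assertion follows from $u'=-\psi(w)$. If $|w(z)|=1$, the monotone function $w(z)w$ must be nondecreasing to the left of $z$ and nonincreasing to its right. This gives the sign of $a$. Finally,
\[
1-w(x)^2\le2|w(z)-w(x)|\le2\lambda\|f(u)\|B_z(x),
\]
and \eqref{int} yields $B_z^{-1/2}\in L^1(0,1)$.
\end{proof}

Assume $(a_1)$. Then a solution has at most two monotone pieces in each $I_k$, and $D^su$ consists of jumps at the nodes. We set
\[
j(u)=\sum_{k=1}^m|u(z_k^+)-u(z_k^-)|.
\]
In each positive $I_k$, fix a compact interval $J_k$ with $\int_{J_k}a>0$. Choose $d\in(0,1)$ and $\alpha>0$ so that $\operatorname{dist}(J_k,\partial I_k)\ge d$ and $\int_{J_k}a\ge\alpha$ for all these $k$.

\begin{lemma}\label{upper}
Assume $(a_1)$, let $(\lambda,u)$ be a solution, and set $H_k=\sup_{I_k}u$. For every positive $I_k$,
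\begin{equation}\label{star}
|w|\le\frac{2H_k}{d}\ \text{ in }J_k,\qquad\lambda\alpha\min_{[dH_k,H_k]}f\le\frac{4H_k}{d}.
\end{equation}
Moreover, $\|u\|=H_k$ for some positive $I_k$. In particular, $\lambda$ is bounded above when $\|u\|$ ranges in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $u$ is concave and nonnegative in $I_k$, we have $u\ge dH_k$ and $|u'|\le H_k/d$ in $J_k$. The inequality $|w|\le2|u'|$ gives the first estimate, and integrating $w'\ge\lambda af(u)$ over $J_k$ gives the second.

Let $x_0$ be a maximum point, so that $u'(x_0)=0$. If $x_0$ were not in the closure of a positive interval, convexity would give $u\equiv\|u\|$ in a negative one. There we would have $0=w'=\lambda af(\|u\|)$, which contradicts $(a_1)$.
\end{proof}

\section{Existence of singular solutions for sublinear potentials}\label{s3}

\noindent This section characterizes the existence of singular solutions under $(f_1)$. We minimize the functional used in \cite{LOR,LGO}, under a constraint that turns out to be inactive. The jump is then produced by an argument of dead core type. Indeed, roughness has the same form as the classical integral condition for compact supports of \cite{BBC,Va}; a link between regularity and the strong maximum principle was already exploited in \cite{LGOc}.

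\begin{theorem}\label{thA}
Assume $(f_1)$.
\begin{enumerate}
\item[(a)] Let $a\in L^1(0,1)$ have the rough nodes $\zeta_1,\dots,\zeta_l$, $l\geq1$. Then \eqref{P} has a solution $u_\lambda$ for every sufficiently large $\lambda$, with the following property. As $\lambda\to\infty$, the one-sided limit of $u_\lambda$ at each $\zeta_i$ tends to $\infty$ on the side where $a\ge0$, and to $0$ on the side where $a\le0$.
\item[(b)] Under $(a_1)$, the problem \eqref{P} has a singular solution for some $\lambda>0$ if and only if $a$ has a rough node.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Part (a) and Lemma \ref{local}. To prove Part (a), take $\delta>0$ so small that the intervals $[\zeta_i-\delta,\zeta_i+\delta]\subset(0,1)$ are disjoint and each has an open half $P_i$ where $a\ge0$ and an open half $N_i$ where $a\le0$. Set $P=\bigcup P_i$ and $N=\bigcup N_i$. By roughness, $\int_{P_i}|a|$ and $\int_{N_i}|a|$ are positive.

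\smallskip\noindent\emph{A constrained minimizer.} Define
\begin{gather*}
\mathcal L(u)=\int_0^1\sqrt{1+(u')^2}\,dx+\int_0^1|D^su|,\qquad
\mathcal J(u)=\mathcal L(u)-\lambda\int_0^1aF(u)\,dx,\\
\mathcal K=\Big\{u\in BV(0,1):\int_N|a|F(u)\,dx\le\eta\Big\},\qquad\eta=\tfrac12F(1)\min_i\int_{N_i}|a|.
\end{gather*}
Note that $\int|Du|\le\mathcal L(u)\le1+\int|Du|$. Replacing $u$ by $u^+$ preserves $\mathcal K$ and does not increase $\mathcal J$. If $0\le u\in\mathcal K$, then $\inf_{N_i}u\le1$ for all $i$. Hence $\|u\|\le1+\mathcal L(u)$ and
\[
\mathcal J(u)\ge\mathcal L(u)-\lambda\|a\|_1F(1+\mathcal L(u)).
\]
By $(f_1)$, nonnegative minimizing sequences are bounded in $BV(0,1)$. Since $\mathcal L$ is lower semicontinuous in $L^1$, there is a minimizer $u=u_\lambda\ge0$ of $\mathcal J$ in $\mathcal K$.

Replacing $u$ by $0$ in $N$ increases its variation by at most $2\sum_i\inf_{N_i}u\le2l$. For $L>0$, replacing $u$ by $\max\{u,L\}$ in $P$ increases it by at most $2lL$. Both new functions lie in $\mathcal K$. Therefore,
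\begin{equation}\label{comp}
\lambda\int_N|a|F(u)\,dx\le1+2l,\qquad\lambda\int_Pa\,(F(L)-F(u))^+dx\le1+2lL .
\end{equation}
For large $\lambda$, the constraint is thus inactive, and $u\not\equiv0$. Differentiating $\mathcal J(u+t\phi)$ at $t=0$, with $|D^s\phi|\ll|D^su|$, gives \eqref{weak}. By Lemma \ref{local}, $u$ is concave in $P_i$ and convex in $N_i$.

\smallskip\noindent\emph{The jump.} Fix $\e,L>0$ and $z=\zeta_i$. By reflection, we can suppose that $P_i=(z-\delta,z)$. We must show that $u(z^+)\le3\e$ and $u(z^-)\ge L$ for large $\lambda$. To treat both sides at once, for $\xi\in(0,\delta)$ we set
\begin{align*}
&U(\xi)=u(z+\xi)-\e,&&G(s)=F(\e+s),&&\omega(\xi)=|a(z+\xi)|,\\
\text{or}\quad&U(\xi)=L+2\e-u(z-\xi),&&G(s)=-F(L+2\e-s),&&\omega(\xi)=|a(z-\xi)|,
\end{align*}
respectively. In either case, the claim is that $U(0^+)\le2\e$. The function $U$ is convex and, by \eqref{comp}, takes a negative value if $\lambda$ is large. The side under consideration contributes $\lambda\int_0^\delta\omega G(U)$ to the potential term of $\mathcal J$. The function $G$ is nondecreasing, and $0<c_1\le G'\le c_2$ in $[0,2\e]$, with constants independent of $\lambda$.

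Suppose that $U(0^+)>2\e$, and let $d_0$ be the first zero of $U$. By convexity, $U$ decreases in $(0,d_0]$. Put $b(\xi)=\int_0^\xi\omega$, choose $d_n\downarrow0$ so that $b_n:=b(d_n)=4^{-n}b(d_0)$, and set
\[
t_n=U(d_n),\qquad\tau_n=d_n(\lambda b_n)^{-1/2}.
\]
Then $t_0=0$ and $t_n\uparrow U(0^+)$. Summing a geometric series, we find that
\begin{equation}\label{tau}
\sum_n\tau_n=\frac1{\sqrt\lambda}\int_0^{d_0}\sum_{n:\,d_n>\xi}b_n^{-1/2}\,d\xi\le\frac2{\sqrt\lambda}\int_0^1B_z^{-1/2}dx .
\end{equation}
In particular, $\tau_n\le\e$ for all $n$ if $\lambda$ is large.

Let $n$ be such that $t_n\le\e$. Replace $U$ in $(0,d_n)$ by $V(\xi)=t_n+\tau_n(1-\xi/d_n)$, which takes values in $[0,2\e]$. The length of the graph over this interval was at least $U(0^+)-t_n$, and now it is at most $\tau_n+d_n^2/(2\tau_n)$. The size of the jump at $z$ grows by at most $U(0^+)-t_n-\tau_n$. So $\mathcal L$ increases by at most $d_n^2/(2\tau_n)=\lambda\tau_nb_n/2$. Consequently,
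\begin{equation}\label{min}
\int_0^{d_n}\omega\,(G(U)-G(V))\,d\xi\le\tfrac12\tau_nb_n .
\end{equation}
Indeed, this is obvious if the left hand side is nonpositive. Otherwise, the modified function belongs to $\mathcal K$, and \eqref{min} follows from minimality.

Now, $U\ge t_n$ in $(0,d_n)$, $U\ge t_{n+1}$ in $(0,d_{n+1})$, and $G(V)\le G(t_n)+c_2\tau_n$. Thus, \eqref{min} gives
\[
c_1b_{n+1}\big(\min\{t_{n+1},2\e\}-t_n\big)\le\big(\tfrac12+c_2\big)\tau_nb_n .
\]
Dividing by $b_{n+1}=b_n/4$ and adding over all $n$ with $t_n\le\e$, we obtain
\[
c_1\e\le(2+4c_2)\sum_n\tau_n .
\]
By \eqref{tau}, this is impossible for large $\lambda$.
\end{proof}

\section{Non-existence of large regular solutions}\label{s4}

\noindent The results of this section concern all the solutions of \eqref{P}, and the potential need not be sublinear. The key point is that the flux bounds $\lambda f(u)$ from below.

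\begin{lemma}\label{key}
Assume $(a_1)$. Every solution satisfies, at each point $x$ that is not a node,
\[
|w(x)|\le\lambda\|a\|_1\min\Big\{\max_{[0,u(x)]}f,\ \max_{[u(x),\|u\|]}f\Big\}.
\]
\end{lemma}

\begin{proof}
Suppose that $w(x)\ne0$, and let $(x_1,x_2)$ be the component of $\{w\ne0\}$ containing $x$. Then $w(x_1)=w(x_2)=0$, and so
\[
w(x)=\lambda\int_{x_1}^xaf(u)\,dt=-\lambda\int_x^{x_2}af(u)\,dt .
\]
As $u$ is monotone in $(x_1,x_2)$, we have $u\le u(x)$ in one of these integrals and $u\ge u(x)$ in the other.
\end{proof}

\begin{proposition}\label{grad}
Assume $(a_1)$ and $(f_2)$. For every solution $(\lambda,u)$, and every $x$ that is not a node,
\begin{equation}\label{est}
|u'(x)|^2\le\frac{K\|a\|_1}{2\min_{1\le k\le m}B_{z_k}(x)} .
\end{equation}
\end{proposition}

\begin{proof}
Set $c=1/(K\|a\|_1)$. By Lemma \ref{key} and $(f_2)$, $\lambda f(u)\ge c|w|$. Hence
\begin{equation}\label{gron}
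|w'|\ge c|a||w|\quad\text{a.e.}
\end{equation}
Let $x\in I_k$ with $w(x)\ne0$. Since $w$ is monotone in $I_k$, $|w|$ is nondecreasing from $x$ towards an endpoint $y$ of $I_k$. This endpoint is a node, because $w(0)=w(1)=0$. Integrating \eqref{gron} yields $1\ge|w(y)|\ge|w(x)|e^{cB_y(x)}$. Therefore,
\begin{equation}\label{est2}
|u'(x)|^2=\frac1{w(x)^{-2}-1}\le\frac1{e^{2cB_y(x)}-1}\le\frac1{2cB_y(x)} ,
\end{equation}
which proves \eqref{est}.
\end{proof}

The next proof adapts the standard device of testing the equation with $1/f(u)$, also used in \cite[Sect.~6]{LGO}. Note that, by iteration, $(f_3)$ remains true with $[t,t+D]$ in place of $[t,t+1]$, for any $D>0$.

\begin{lemma}\label{oscl}
Assume $(a_2)$ and $(f_3)$. Then $\osc u=\sup u-\inf u$ tends to $\infty$ as $\|u\|\to\infty$, uniformly over all solutions $(\lambda,u)$.
\end{lemma}

\begin{proof}
Fix $D>0$, and $\e>0$ with $\int_0^1a+\e\|a\|_1<0$. Suppose that $\osc u\le D$, and put $\ell=\inf u$. If $\|u\|$ is large, then, by $(f_3)$, the nondecreasing function $g(s)=1/\min_{[\ell,s]}f$ satisfies $1\le fg\le1+\e$ in $[\ell,\|u\|]$. The function $g(u)$ is bounded and piecewise monotone. It is nonincreasing where $w>0$ and nondecreasing where $w<0$. Thus,
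\[
0\le-\int_0^1w\,D(g(u))=\lambda\int_0^1af(u)g(u)\,dx\le\lambda\Big(\int_0^1a+\e\|a\|_1\Big)<0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thB}
Assume $(f_3)$, and either $(a_3)$ and $(f_2)$, or $(a_4)$. Then:
\begin{enumerate}
\item[(a)] $j(u)\to\infty$ as $\|u\|\to\infty$, uniformly over all solutions $(\lambda,u)$;
\item[(b)] for every $\delta>0$, $j(u)\to\infty$ as $\lambda\to\infty$, uniformly over the solutions with $\|u\|\ge\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Part (a) and Lemma \ref{upper}. Under $(a_3)$ and $(f_2)$, the estimate \eqref{est} gives $\int_0^1|u'|\,dx\le C$, with $C$ independent of $(\lambda,u)$. Hence $j(u)\ge\osc u-C$, and Lemma \ref{oscl} applies.

Now assume $(a_4)$, fix $D>0$, and put $H=\|u\|$. If $H$ is large, then $\osc u>D$, and $f(s)\le2f(t)$ for $H-D\le t\le s\le H$. By Lemma \ref{key}, \eqref{gron} holds in $\{u>H-D\}$ with $c=1/(2\|a\|_1)$. The set
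\[
\{x\in I_k:\ w(x)\neq0,\ u(x)>H-D\}
\]
consists of at most two intervals, in each of which $|w|$ is monotone. There \eqref{est2} holds, with $y$ the endpoint at which $|w|$ is larger. The variation of $\max\{u,H-D\}$ is at least $D$. Therefore,
\[
j(u)\ge D-2(m+1)\|a\|_1^{1/2}\sup_y\int_0^1B_y^{-1/2}dx .
\]
As $D$ is arbitrary, this proves Part (a).
\end{proof}

Since \eqref{power} implies $(f_2)$ and $(f_3)$, Part (b) with $m=1$ proves the conjecture (Q1), without the monotonicity assumptions on $f$ and the additional negativity assumption on $a$ of \cite[Thm.~7.4]{LGO}.

\section{Global bifurcation and formation of singularities}\label{s5}

\noindent We assume $(a_2)$ in this section, and denote by $\mathcal S$ the set of solutions $(\lambda,u)$, with the norm topology of $\R\times BV(0,1)$. Recall that the problem
\[
-\varphi''=\lambda a\varphi,\qquad\varphi'(0)=\varphi'(1)=0,
\]
has exactly one positive eigenvalue $\lambda_0$ with a positive eigenfunction (see \cite{BL} and \cite[Sect.~1]{LGO}).

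\begin{theorem}\label{thC}
Assume $(a_2)$.
\begin{enumerate}
\item[(a)] There is a component $\mathfrak C$ of $\mathcal S$ such that $\{\|u\|:(\lambda,u)\in\mathfrak C\}=(0,\infty)$.
\item[(b)] If $f(u)/u^p\to1$ as $u\to0^+$, for some $p>0$, then all solutions with small $\|u\|$ are regular. Moreover, as $\|u\|\to0$ in $\mathcal S$, $\lambda$ tends to $0$ if $p<1$, to $\lambda_0$ if $p=1$, and to $\infty$ if $p>1$.
\item[(c)] If the assumptions of Part {\rm(b)} and of Theorem \ref{thB} hold, then $\mathfrak C$ contains regular solutions, solutions with jumps, and a continuous singular solution. If also $f(\infty)=0$, then $\lambda\to\infty$ as $\|u\|\to\infty$ in $\mathcal S$.
\end{enumerate}
\end{theorem}

We use the Leray--Schauder degree \cite{LS}, with a fixed point operator of the type in \cite{MM} and an extension to negative values of $u$ as in \cite{FZ}. We also need two results of Whyburn \cite[Ch.~I, (9.1) and (9.3)]{Wh}.
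\begin{itemize}
\item[(W1)] In a compact metric space, if no subcontinuum meets both of two disjoint closed sets, then the space splits into two disjoint compact sets, each containing one of them.
\item[(W2)] If a sequence of connected sets has relatively compact union and nonempty lower limit, then its upper limit is connected.
\end{itemize}

Let $\psi_n:\R\to\R$ be the inverse of $v\mapsto\Phi(v)+v/n$. The \emph{$n$-th regularized problem} is to find a nontrivial nonnegative $u\in\mathcal C^1[0,1]$ such that $u'=-\psi_n(w)$ and $w(1)=0$. Its solutions are concave in the positive intervals and convex in the negative ones.

\begin{lemma}\label{cont}
For each $i\geq2$ there are $0<\lambda_i^-<\lambda_i^+$ such that every solution of any regularized problem with $1/i\le\|u\|\le i$ satisfies $\lambda_i^-<\lambda<\lambda_i^+$. For each $n\ge2$, the $n$-th regularized problem has a continuum of solutions, in $\R\times\mathcal C[0,1]$, on which $\|u\|$ ranges over $[1/n,n]$.
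\end{lemma}

\begin{proof}
Let $g(x,u)=\lambda a(x)f(u)$ for $u\ge0$, and $g(x,u)=-u$ for $u<0$. Let $\chi$ be the characteristic function of one of the intervals $J_k$. For $\tau\in[0,1]$ and $\mu\ge0$, define a completely continuous operator in $\mathcal C[0,1]$ by
\begin{gather*}
T_{\lambda,\tau,\mu}u(x)=u(0)+W(1)-\tau\int_0^x\psi_n(W(t))\,dt,\\
W(x)=\int_0^x\big(g(t,u(t))+\mu\chi(t)\big)\,dt .
\end{gather*}
Its fixed points satisfy $W(1)=0$ and $u'=-\tau\psi_n(W)$. If $\tau>0$, they are nonnegative: at a negative minimum we would have $W=0$, with $W'>0$ nearby, so that the point would be a strict local maximum. Thus, the nontrivial fixed points of $T_{\lambda,1,0}$ are the solutions of the regularized problem.

Consider fixed points with $1/i\le\|u\|\le i$. If $\tau=1$, then $|W|\le2|u'|$, and the proof of Lemma \ref{upper} applies for all $\mu\ge0$. It gives $\lambda<\lambda_i^+$, with $\lambda_i^+$ independent of $n$ and $\mu$.

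If $\mu=0$ and $\tau>0$, then $|W|\le\lambda\|a\|_1\max_{[0,i]}f$, and $|u'|\le2|W|$ as long as $|W|\le1/2$. So $\osc u\to0$ as $\lambda\to0$, uniformly in $n$ and $\tau$. Since $\int_0^1a<0$, this forces $\int_0^1af(u)<0$ for $\lambda\le\lambda_i^-$, with a suitable $\lambda_i^->0$, against $W(1)=0$. This proves the first assertion.

Let $\mathcal B$ be the open ball of radius $n$ in $\mathcal C[0,1]$. The operator $T_{\lambda,0,0}$ takes constant values, and on the constants $I-T_{\lambda,0,0}$ acts as $c\mapsto-\int_0^1g(t,c)\,dt$, which has the sign of $c$. Hence its only fixed point is $0$, and its degree is $1$. On the other hand, for large $\mu$ we have $W(1)>0$ in $\overline{\mathcal B}$, so there are no fixed points there. The homotopies in $\tau$ and $\mu$ give
\begin{equation}\label{deg}
\deg(I-T_{\lambda_n^-,1,0},\mathcal B,0)=1,\qquad\deg(I-T_{\lambda_n^+,1,0},\mathcal B,0)=0 .
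\end{equation}

Let $\Sigma$ be the compact set of the pairs $(\lambda,u)\in[\lambda_n^-,\lambda_n^+]\times\overline{\mathcal B}$ with $u=T_{\lambda,1,0}u$. Suppose that the desired continuum does not exist. Applying (W1) to $\Sigma\cap\{\|u\|\ge1/n\}$, we can split $\Sigma$ into disjoint compact sets $\Sigma'\supset\Sigma\cap\{\|u\|\le1/n\}$ and $\Sigma''\supset\Sigma\cap\{\|u\|=n\}$. Take a relatively open neighborhood $\mathcal O\subset[\lambda_n^-,\lambda_n^+]\times\mathcal B$ of $\Sigma'$ whose closure misses $\Sigma''$. The degree on the sections of $\mathcal O$ does not depend on $\lambda$. At $\lambda=\lambda_n^\pm$ these sections contain all the fixed points in $\mathcal B$. This contradicts \eqref{deg}.
\end{proof}

\begin{lemma}\label{compact}
Let $(\lambda_n,u_n)$ be solutions, either all of \eqref{P}, or of regularized problems with indices tending to $\infty$. Suppose that $\lambda_n$ and $\|u_n\|$ stay in a compact subset of $(0,\infty)$. Then a subsequence converges in $\R\times L^1(0,1)$ to some $(\lambda,u)\in\mathcal S$, with $\|u_n\|\to\|u\|$. In the first case, it converges in $\R\times BV(0,1)$.
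\end{lemma}

\begin{proof}
The variation of $u_n$ is at most $(3m+2)\|u_n\|$. So, along a subsequence, $\lambda_n\to\lambda$, $u_n\to u\in BV(0,1)$ in $L^1$ and a.e., and the fluxes $w_n$ converge uniformly to the flux $w$ of $(\lambda,u)$.

By concavity or convexity, $u_n'$ is locally bounded in each $I_k$, uniformly in $n$. Hence $w_n+\Phi(u_n')\to0$ locally uniformly in $I_k$. It follows that $|w|<1$ in $I_k$, and that $u_n'\to u'=-\psi(w)$ locally uniformly there.

Let $z$ be a node. If $w(z)<1$, then $w_n\le\kappa$ near $z$, for some $\kappa\in(0,1)$ and all large $n$. Thus $Du_n\ge-\psi(\kappa)\,dx$ near $z$, and $u$ cannot jump down at $z$. Likewise, $u$ cannot jump up unless $w(z)=-1$. By Lemma \ref{flux}, $u$ satisfies \eqref{weak}.

Each $u_n$ attains its maximum at a zero of $w_n$. As the $w_n$ are equicontinuous, $|u_n'|\le1$ in a neighborhood of this point whose size does not depend on $n$. Together with the convergence in $L^1$, this gives $\|u_n\|\to\|u\|$.

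Finally, suppose that the $u_n$ solve \eqref{P}. Near any point where $|w|<1$, $u_n'\to u'$ uniformly. Let $|w(z)|=1$, say $w(z)=1$. By Lemma \ref{local}, $z$ is a rough node, with $a\ge0$ on its left and $a\le0$ on its right. In a fixed neighborhood of $z$, $u$ and $u_n$ are strictly decreasing for large $n$. So, in a smaller one, they are bounded below by a positive constant. There,
\[
1-w_n(x)\ge w_n(z)-w_n(x)\ge cB_z(x)
\]
for some $c>0$, and hence $|u_n'|\le(cB_z)^{-1/2}$. By dominated convergence, $u_n\to u$ in $W^{1,1}(I_k)$ for all $k$. Then the jumps converge too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(a) By (W1), a continuum on which $\|u\|$ covers $[1/i,i]$ contains a subcontinuum on which its range is exactly $[1/i,i]$. So Lemma \ref{cont} provides nested continua
\[
K_{n,2}\subset K_{n,3}\subset\dots\subset K_{n,n}
\]
of solutions of the $n$-th regularized problem, with $\|u\|$ ranging over $[1/i,i]$ on $K_{n,i}$. For fixed $i$, the union of the $K_{n,i}$ is relatively compact in $\R\times L^1(0,1)$, since $\lambda$, $\|u\|$ and the variation of $u$ are bounded on it.

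Pick $Q_n\in K_{n,2}$, and pass to a subsequence along which $Q_n\to Q$ in $\R\times L^1(0,1)$. By (W2), the upper limit $K_i$ of $K_{n,i}$ along this subsequence is connected in $\R\times L^1(0,1)$, and it contains $Q$. By Lemma \ref{compact}, $K_i\subset\mathcal S$, the range of $\|u\|$ on $K_i$ is $[1/i,i]$, and the topologies of $\R\times L^1(0,1)$ and $\R\times BV(0,1)$ agree on $K_i$. We take as $\mathfrak C$ the component of $Q$ in $\mathcal S$, which contains all the $K_i$.

(b) Let $H=\|u\|\le1$. By \eqref{star}, $\lambda H_k^p\le CH_k$ for every positive $I_k$; here and below, $C$ does not depend on the solution. So the oscillation of $w$ in such an interval is at most $CH$. By the first estimate in \eqref{star}, $|w|\le CH$ in all the positive intervals. The same bound holds in $[0,1]$, because $w$ is monotone in the negative intervals and $w(0)=w(1)=0$. Hence $u$ is regular if $H$ is small, and $\lambda H^{p-1}\le C$ by Lemma \ref{upper}.

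Let $\|u_n\|\to0$. The functions $v_n=u_n/\|u_n\|$ are uniformly Lipschitz. Along a subsequence, $v_n\to v$ uniformly and $\lambda_n\|u_n\|^{p-1}\to\nu\geq0$, where $v\ge0$, $\|v\|=1$, and
\[
-v'(x)=\nu\int_0^xav^p\,dt,\qquad\int_0^1av^p\,dt=0 .
\]
If $\nu=0$, then $v\equiv1$, which contradicts $(a_2)$. Thus $\nu>0$, and this settles the cases $p\ne1$. If $p=1$, then $v$ is a positive eigenfunction, and so $\nu=\lambda_0$.

(c) The sets $\{\max|w|<1\}$ and $\{j(u)>0\}$ are open in $\mathcal S$ and disjoint. Both meet $\mathfrak C$, by Parts (a) and (b) and Theorem \ref{thB}. As $\mathfrak C$ is connected, it contains a solution lying in neither of them. This solution is continuous and has an infinite derivative at some node.

Finally, if $H=\|u\|$ is large, then $\osc u>1$ by Lemma \ref{oscl}. Starting from a maximum point, where $w=0$, we have $|u'|<1$, and so $u>H-1$, as long as $|w|<1/2$. Thus $|w|$ must reach the value $1/2$, and
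\[
\tfrac12\le\lambda\|a\|_1\max_{[H-1,H]}f .
\]
If $f(\infty)=0$, this gives $\lambda\to\infty$.
\end{proof}

Combining Lemma \ref{local} with Theorems \ref{thB} and \ref{thC}, we obtain one characterization for sublinear, linear and superlinear potentials.

\begin{corollary}
Assume $(a_2)$ with $m=1$, $(f_2)$ and $(f_3)$. Then \eqref{P} has solutions of every norm $\|u\|>0$, and the following are equivalent: the node is rough; there is a singular solution; all solutions with sufficiently large $\|u\|$ jump.
\end{corollary}

\section{Pointwise behavior and uniqueness as $\lambda\to\infty$}\label{s6}

\noindent Here we assume $(a_3)$ with $m=1$ and $a\geq0$ in $(0,z)$, where $z=z_1$. Then $w\ge0$, so all solutions are nonincreasing. The next result should be compared with the lower bound $u\ge C\lambda^{1/q}$ obtained in \cite[Sect.~6]{LGO} for regular solutions.

\begin{theorem}\label{thD}
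Assume $(f_2)$, and that $f/f_*\to1$ at infinity for some positive nonincreasing $f_*$ with $f_*(\infty)=0$. Fix $\delta>0$. For all large $\lambda$ there are solutions with $\|u\|\ge\delta$. Moreover:
\begin{enumerate}
\item[(a)] $u(z^-)\to\infty$ and $u(z^+)\to0$ as $\lambda\to\infty$, uniformly over these solutions;
\item[(b)] if $f_*(u)=hu^{-q}$, with $h,q>0$, then, uniformly over these solutions,
\[
u(z^-)-u(z^+)=(1+o(1))\Big(\lambda h\int_0^za\Big)^{1/q};
\]
\item[(c)] if $f$ is strictly increasing in a right neighborhood of $0$ and strictly decreasing near $\infty$, there is exactly one such solution for each large $\lambda$.
\end{enumerate}
If $\liminf_{u\to0^+}f(u)/u>0$, then all solutions satisfy $\|u\|\ge\delta$ when $\lambda$ is large.
\end{theorem}

\begin{proof}
Conditions $(f_1)$ and $(f_3)$ hold. Existence follows from Theorem \ref{thA}, and the last assertion from Lemma \ref{upper}. Let $(\lambda_n,u_n)$ be solutions with $\lambda_n\to\infty$ and $\|u_n\|\ge\delta$. By Theorem \ref{thB}, $j(u_n)\to\infty$. So $u_n(z^-)\to\infty$, and $w_n(z)=1$ for large $n$. By \eqref{est}, the oscillations of $u_n$ in $(0,z)$ and in $(z,1)$ are bounded.

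Suppose that $u_n(z^+)\to\infty$ along a subsequence. Then
\[
f(u_n)\le(1+o(1))f_*(u_n(z^-))\ \text{ in }(0,z),\qquad f(u_n)\ge(1-o(1))f_*(u_n(z^-))\ \text{ in }(z,1).
\]
By $(a_2)$, this gives $w_n(1)<0$, which is impossible. Hence $u_n(z^+)$ is bounded. Since $\lambda_n\int_z^{z+\rho}|a|f(u_n)\le1$, we infer that $u_n(z+\rho)\to0$ for every small $\rho>0$. By \eqref{est},
\[
\limsup_{n\to\infty}u_n(z^+)\le C\int_z^{z+\rho}B_z^{-1/2}dx .
\]
Letting $\rho\to0$ proves Part (a). Part (b) follows from
\[
1=w_n(z)=(1+o(1))\,\lambda_nh\,u_n(z^-)^{-q}\int_0^za .
\]

For Part (c), let $u_1,u_2$ be two such solutions for the same large $\lambda$. Their fluxes agree at $0$, $z$ and $1$. Thus, for $I=(0,z)$ and for $I=(z,1)$,
\[
\int_I\big(\Phi(u_1')-\Phi(u_2')\big)(u_1'-u_2')\,dx=\lambda\int_Ia\,\big(f(u_1)-f(u_2)\big)(u_1-u_2)\,dx .
\]
The left integrand is nonnegative, and the right one is nonpositive by Part (a). So both vanish a.e. Then $u_1-u_2$ is constant in $I$, and the strict monotonicity of $f$ forces this constant to be zero.
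\end{proof}

\section{Optimality of the assumptions}\label{s7}

\noindent We denote by $a_z$ the weight equal to $1$ in $(0,z)$ and to $-1$ in $(z,1)$. It satisfies $(a_4)$ if $z<1/2$.

\subsection{The assumptions of Theorem \ref{thA}}
Neither $(a_1)$ nor $(f_1)$ can be omitted in Part (b).

\begin{proposition}
There is $a\in L^\infty(0,1)$, with $\int_0^1a<0$, such that \eqref{P} has no singular solution for any locally Lipschitz $f$, such as $f(u)=\min\{u,u^{-1/2}\}$, but has one for some continuous $f$ satisfying \eqref{power} with $p=1$ and $q=1/2$.
\end{proposition}

\begin{proof}
Let $z=1/2$, and let $\rho>0$ be small, with $\sin(1/\rho)=-1$. Put $a(x)=\sin(1/(x-z))$ for $0<|x-z|\le\rho$. Extend $a$ as a Lipschitz function, positive in $[0,z-\rho]$ and negative in $[z+\rho,1]$, so that $\int_0^1a<0$.

Suppose that $f$ is locally Lipschitz and that $|w(x_0)|=1$ for some solution. By Lemma \ref{local}, either $x_0=z$ or $a(x_0)=0$. In both cases $\int_{x_0}^xa=O((x-x_0)^2)$. Since $f(u)\in BV(0,1)$, an integration by parts gives $w(x)-w(x_0)=O((x-x_0)^2)$. This contradicts \eqref{int}.

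Next, set $\gamma(x)=1-\sgn(x-z)|x-z|^{1/2}a(x)$ for $|x-z|\le\rho$. Then
\[
\int_x^za\gamma\,dt=\tfrac13|x-z|^{3/2}+O((x-z)^2),
\]
which lies in $(0,1)$ for $0<|x-z|\le\rho$ if $\rho$ is small. Extend $\gamma$ to a positive continuous function such that $w(x)=\int_0^xa\gamma$ satisfies $w(z)=1$ and $w(1)=0$. Then $0<w<1$ in $(0,1)\setminus\{z\}$ and $\psi(w)\in L^1(0,1)$. So $u(x)=1+\int_x^1\psi(w)$ is continuous and strictly decreasing. Define $f$ on the range of $u$ by $f(u(x))=\gamma(x)$, and extend it so that \eqref{power} holds. By Lemma \ref{flux}, $u$ is a singular solution for $\lambda=1$.
\end{proof}

\begin{proposition}
If $f(u)=e^u-1$ for $u\ge0$, and $a=a_z$ with $z<1/2$ close to $1/2$, then \eqref{P} has no singular solution for any $\lambda>0$.
\end{proposition}

\begin{proof}
A singular solution is nonincreasing and satisfies $w(z)=1$. With $s=u(z^+)>0$, this gives $\lambda zf(s)\le1$. Hence $w'\ge-1/z$ in $(z,1)$, so $-u'\ge w\ge1/2$ in $(z,3z/2)$, and $u\le s-z/4$ in $(3z/2,1)$. As $f(t)/f(s)\le e^{t-s}$ for $0\le t\le s$,
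\[
z=\lambda z\int_z^1f(u)\,dx\le\int_z^1\frac{f(u)}{f(s)}\,dx\le\frac z2+\Big(1-\frac{3z}2\Big)e^{-z/4}.
\]
This is false for $z$ close to $1/2$.
\end{proof}

\subsection{The assumptions of Theorem \ref{thB}}
Condition $(f_3)$ always holds if $f$ is nonincreasing near infinity. So the next result shows that, among the functions that are monotone near infinity, $(f_3)$ is necessary and sufficient for Theorem \ref{thB}(a) to hold for all weights satisfying $(a_4)$.

\begin{proposition}
Let $f$ be nondecreasing near infinity, and suppose that $(f_3)$ fails. If $z<1/2$ is close to $1/2$, then \eqref{P}, with $a=a_z$, has regular solutions with arbitrarily large minimum.
\end{proposition}

\begin{proof}
There are $\theta\in(0,1)$ and arbitrarily large numbers $s$ with $f(s-1/8)\le\theta f(s)$. Fix such an $s$, and $z\in(1/4,1/2)$ with $2z/(1+\theta)>1-z$. The function $\kappa(t)=\psi(1-t)$ is decreasing in $(0,1]$, with $\kappa(0^+)=\infty$ and $\int_0^1\kappa=1$.

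For $\ell\in[s-1/4,s)$ and $E\in(0,1]$, put $\Delta=F(s)-F(\ell)$ and $\lambda=E/\Delta$. Define $H>s$ by $F(H)-F(s)=\Delta$, and set
\[
L_+=\int_s^H\kappa\big(\lambda(F(H)-F(t))\big)\,dt,\qquad L_-=\int_\ell^s\kappa\big(\lambda(F(t)-F(\ell))\big)\,dt .
\]
The equation has the first integral $(1+(u')^2)^{-1/2}\mp\lambda F(u)$ where $a=\pm1$. It shows that, if $E<1$, $L_+=z$ and $L_-=1-z$, there is a regular solution decreasing from $H$ to $\ell$, with $u(z)=s$. Since $f\ge f(s)$ in $[s,H]$,
\begin{equation}\label{time}
L_+\le\frac\Delta{f(s)}\int_0^1\kappa(E\sigma)\,d\sigma=\int_\ell^s\frac{f(t)}{f(s)}\,\kappa\big(\lambda(F(t)-F(\ell))\big)\,dt .
\end{equation}
Thus, $L_+$ decreases strictly in $E$, from $\infty$ to a value not exceeding $1/4$. So $L_+=z$ for a unique $E=E(\ell)\in(0,1)$, which depends continuously on $\ell$.

As $\ell\to s$, we have $H\to s$ and $L_-/L_+\to1$; hence $L_-\to z<1-z$. For $\ell=s-1/4$, the first half of $[\ell,s]$ carries at least half of $L_-$, and $f\le\theta f(s)$ there. Then \eqref{time} gives $z\le(1+\theta)L_-/2$, and so $L_->1-z$. Therefore, $L_-=1-z$ for some $\ell$.
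\end{proof}

Finally, $(f_2)$ cannot be dropped under $(a_3)$, even if the potential is sublinear and the weight jumps at its node.

\begin{proposition}
Let $a(x)=(x-1/4)^2$ in $(0,1/2)$ and $a(x)=-1$ in $(1/2,1)$. There is $f$, with $f(\infty)=0$ and satisfying $(f_3)$, for which \eqref{P} has regular solutions $(\lambda_n,u_n)$ with $\lambda_n\to\infty$ and $\min u_n\to\infty$.
\end{proposition}

\begin{proof}
For small $\rho>0$, define the positive continuous function
\[
\gamma(x)=\begin{cases}
c&\text{in }[0,\frac14],\\
c\,\rho^{3(x-1/4)/\rho}&\text{in }[\frac14,\frac14+\rho],\\
c\,\rho^3&\text{in }[\frac14+\rho,\frac12],\\
c\,\rho^3+\beta(x-\frac12)&\text{in }[\frac12,1].
\end{cases}
\]
Here $c\in(0,192]$ and $\beta>0$ are chosen so that $w(x)=\int_0^xa\gamma$ satisfies $w(1/2)=1-\rho^3$ and $w(1)=0$. For $\ell>0$, the function $u(x)=\ell+\int_x^1\psi(w)$ is strictly decreasing and belongs to $W^{2,\infty}(0,1)$. Write $\gamma=g(u)$.

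The function $g$ is nonincreasing, except on $u([\frac14,\frac14+\rho])$. In $[\frac14,\frac14+\rho]$ we have $1-w\le C\rho^3$, and so $|u'|\ge C^{-1}\rho^{-3/2}$, with constants independent of $\rho$. Hence, on the exceptional interval,
\[
(\log g)'\le C\rho^{1/2}|\log\rho| .
\]

Take $\rho_n\to0$, and choose $\ell_n$ so that the ranges $[\ell_n,H_n]$ of the corresponding functions $u_n$ satisfy $\ell_{n+1}\ge H_n+1$. Let $\lambda_n\to\infty$ so fast that $\max g_{n+1}/\lambda_{n+1}\le\frac12\min g_n/\lambda_n$. Set $f=g_n/\lambda_n$ in $[\ell_n,H_n]$ and $f(0)=0$, and interpolate linearly elsewhere in $[0,\infty)$. Then $f(\infty)=0$, condition $(f_3)$ holds, and each $(\lambda_n,u_n)$ is a regular solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anz} G. Anzellotti, The Euler equation for functionals with linear growth, \emph{Trans. Amer. Math. Soc.} \textbf{290} (1985), 483--501.

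\bibitem{BBC} Ph. B\'enilan, H. Brezis and M.G. Crandall, A semilinear equation in $L^1(\R^N)$, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{2} (1975), 523--555.

\bibitem{BL} K.J. Brown and S.S. Lin, On the existence of positive eigenfunctions for an eigenvalue problem with indefinite weight function, \emph{J. Math. Anal. Appl.} \textbf{75} (1980), 112--120.

\bibitem{FZ} G. Feltrin and F. Zanolin, Multiplicity of positive periodic solutions in the superlinear indefinite case via coincidence degree, \emph{J. Differential Equations} \textbf{262} (2017), 4255--4291.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{51} (1934), 45--78.

\bibitem{LGO19} J. L\'opez-G\'omez and P. Omari, Global components of positive bounded variation solutions of a one-dimensional indefinite quasilinear Neumann problem, \emph{Adv. Nonlinear Stud.} \textbf{19} (2019), 437--473.

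\bibitem{LGOa} J. L\'opez-G\'omez and P. Omari, Characterizing the formation of singularities in a superlinear indefinite problem related to the mean curvature operator, \emph{J. Differential Equations} \textbf{269} (2020), 1544--1570.

\bibitem{LGOb} J. L\'opez-G\'omez and P. Omari, Regular versus singular solutions in a quasilinear indefinite problem with an asymptotically linear potential, \emph{Adv. Nonlinear Stud.} \textbf{20} (2020), 557--578.

\bibitem{LGOc} J. L\'opez-G\'omez and P. Omari, Optimal regularity results for the one-dimensional prescribed curvature equation via the strong maximum principle, \emph{Reports of QUALITDE} \textbf{1} (2022), 139ff.

\bibitem{LGO} J. L\'opez-G\'omez and P. Omari, Regular versus singular solutions in quasilinear indefinite problems with sublinear potentials, \emph{J. Differential Equations} \textbf{372} (2023), 1--54; arXiv:2111.14215.

\bibitem{LOR} J. L\'opez-G\'omez, P. Omari and S. Rivetti, Positive solutions of a one-dimensional indefinite capillarity-type problem: a variational approach, \emph{J. Differential Equations} \textbf{262} (2017), 2335--2392.

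\bibitem{MM} R. Man\'asevich and J. Mawhin, Periodic solutions for nonlinear systems with $p$-Laplacian-like operators, \emph{J. Differential Equations} \textbf{145} (1998), 367--393.

\bibitem{Va} J.L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} \textbf{12} (1984), 191--202.

\bibitem{Wh} G.T. Whyburn, \emph{Topological Analysis}, Princeton University Press, Princeton, 1958.

\end{thebibliography}
\end{document}
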